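\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sB}{\mathscr B}
\newcommand{\sP}{\mathscr P}
\newcommand{\sV}{\mathscr V}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tri}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}

\begin{document}
\title{A short construction of the heat kernel for linear elasticity with mixed boundary conditions}
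\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taylor, Kim, and Brown constructed the heat kernel of the system of linear elasticity with Dirichlet, Neumann, or mixed boundary conditions, assuming interior H\"older estimates for the elliptic system. They obtained Gaussian bounds when the elliptic regularity persists up to the boundary. We give one short proof of both theorems. It rests on an elliptic inequality that bounds a function at a point by local $L^2$ norms of its images under powers of the operator. The proof needs no local parabolic regularity theory and no approximation of the kernel, and it preserves the H\"older exponent. We also correct two points in the original statements.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\bR^n$, $n\ge2$, be a bounded connected open set, and let $L$ be the operator of linear elasticity,
\[
(Lu)^i=\partial_\alpha\bigl(a^{\alpha\beta}_{ij}(x)\,\partial_\beta u^j\bigr),\qquad i=1,\dots,n.
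\]
Repeated indices are summed. The coefficients are real, bounded, and measurable, and there are $\kappa_1,\kappa_2>0$ such that, for all real $n\times n$ matrices $\xi$,
\begin{equation}\label{coef}
a^{\alpha\beta}_{ij}=a^{\beta\alpha}_{ji}=a^{i\beta}_{\alpha j},\qquad
\tfrac14\kappa_1\abs{\xi+\xi^T}^2\le a^{\alpha\beta}_{ij}\xi^j_\beta\xi^i_\alpha\le\tfrac14\kappa_2\abs{\xi+\xi^T}^2 .
\end{equation}
Split $\partial\Omega$ into disjoint sets $D$ and $N$, either of which may be empty. The mixed problem prescribes the displacement $u$ on $D$ and the traction $\tau(u)^i=\nu_\alpha a^{\alpha\beta}_{ij}\partial_\beta u^j$ on $N$, where $\nu$ is the outer normal. Its heat kernel is the matrix $K(x,y,t)$ that solves, for each fixed $y$,
\[
\partial_tK=L_xK\ \text{ in }\Omega,\quad K=0\ \text{ on }D,\quad \tau_x(K)=0\ \text{ on }N,\quad K|_{t=0}=\delta_yI .
\]

Taylor, Kim, and Brown \cite[Theorems 3.1 and 3.10]{TKB} proved two theorems about $K$ under a mild geometric hypothesis (H1 below). If solutions of $Lu=0$ obey interior H\"older estimates (H2), then $K$ exists and has the expected size near its pole. If they have the Dirichlet property up to the boundary (H3), then $K$ obeys Gaussian bounds. Their proof first develops a local regularity theory for the parabolic system, following Kim \cite{Kim}. It then follows Cho, Dong, and Kim \cite{CDK,CDK2}: the Dirac mass is mollified, the approximate kernels are estimated by duality with a backward problem, and a weak limit is extracted and identified.

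We prove both theorems at once, without these steps. Let $\cA$ be the self-adjoint realization of $-L$ in $L^2$. The main point is the inequality
\begin{equation}\label{intro}
\abs{u(y)}\le Cr^{-n/2}\sum_{j=0}^{n}r^{2j}\norm{\cA^ju}_{L^2(\Omega\cap B(y,r))}
\end{equation}
and its H\"older counterpart. Both come from writing $u$ as a telescoping sum of solutions of $Lh=0$ on shrinking balls. By \eqref{intro}, the map $\psi\mapsto(e^{-t\cA}\psi)(y)$ is bounded on $L^2$, and its Riesz representative is the kernel. The estimates for $K$ then follow from a single weighted $L^2$ bound. The hypotheses H2 and H3 serve only to decide which radii $r$ are allowed.

Several ideas are borrowed. Treating $\cA u$ as a source term and gaining regularity in finitely many steps is due to Auscher \cite{Auscher}. That method was extended to domains in \cite{AT,ER} and to systems in \cite{Kim}. The closest recent work is by B\"ohnlein, Ciani, and Egert \cite{BCE}, on scalar operators with complex coefficients and mixed boundary conditions under a fatness assumption. These arguments alternate between Morrey estimates for $\nabla u$ and Campanato estimates for $u$, using an iteration lemma and Poincar\'e inequalities, and they lose part of the H\"older exponent. We keep the finite induction, but each step is a geometric series involving only averages of $\abs{u}^2$ and $\abs{\cA u}^2$. The telescoping sum that permits this comes from Schauder theory; see Caffarelli \cite{Caffarelli} and especially Wang \cite{Wang}. The exponential weights are those of Davies \cite{Davies}.

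Two other short arguments are related. Bernicot, Coulhon, and Frey \cite{BCF} pass from elliptic to parabolic regularity for submarkovian semigroups, a class that excludes elasticity. Xu \cite{Xu} combines a global inequality like \eqref{intro} with Davies' method for the constant coefficient Lam\'e operator with a rough density in $\bR^2$ and $\bR^3$.

Besides textbook facts on Sobolev spaces and self-adjoint operators, we quote three results: Jones' extension theorem, Korn's inequality, and Morrey's Dirichlet growth theorem. No lemma of \cite{TKB} is used. Two points in the statements of \cite{TKB} are false as printed. One concerns large times when $D=\emptyset$, and the other concerns the times allowed in the Gaussian H\"older estimate. We give counterexamples and prove corrected forms; see Remark~\ref{rem:compare}. All other assertions of the two theorems are proved as stated there.

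Section~\ref{sec:pre} contains the definitions and hypotheses, and Section~\ref{sec:main} the theorems. The counterexamples are in Section~\ref{sec:ex} and the proofs in Section~\ref{sec:pf}. Two routine lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $X=(x,t)$, $\hat Y=(y,0)$, and $\abs{X}_\sP=\abs{x}\vee\sqrt{\abs t}$, where $\vee$ and $\wedge$ denote maximum and minimum. Put $d_y=\dist(y,\partial\Omega)$ and
\[
\cQ=\Omega\times[0,\infty),\quad Q_+(\hat Y,r)=B(y,r)\times(0,r^2),\quad \Omega(y,r)=\Omega\cap B(y,r).
\]
The inner product and norm of $L^2(\Omega)$ are $\ip{\cdot,\cdot}$ and $\norm{\cdot}$, and
\[
\norm{u}_{y,r}=r^{-n/2}\norm{u}_{L^2(\Omega(y,r))}.
\]
Suprema and oscillations of measurable functions are essential ones. The gradient $\nabla=\nabla^1$ acts in $x$, and $\nabla^0u=u$. Operators act on matrices column by column. Positive constants $C,c$ depend only on $n,\kappa_1,\kappa_2,\Omega,D$ and the numbers $\mu_0,A_0$ in H2 or H3. A subscript shows any further dependence.

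Let $\varepsilon(u)=\frac12(\nabla u+\nabla u^T)$ and
\[
\sB(u,v)=a^{\alpha\beta}_{ij}\,\partial_\beta u^j\,\partial_\alpha v^i,\qquad \cE(u,v)=\int_\Omega\sB(u,v).
\]
By \eqref{coef}, $\sB$ is symmetric and $\kappa_1\abs{\varepsilon(u)}^2\le\sB(u,u)\le\kappa_2\abs{\nabla u}^2$. The solutions of $\varepsilon(u)=0$ form the space $\cR$ of rigid displacements, that is, affine maps with skew-symmetric linear part. With $\{\omega_i\}$ an $L^2(\Omega)$-orthonormal basis of $\cR$, set
\[
T_y(x)=\sum_i\omega_i(x)\omega_i(y)^T\ \text{ if }D=\emptyset,\qquad T_y=0\ \text{ if }D\ne\emptyset.
\]
Then $\abs{T_y}+\abs{\nabla T_y}\le C$ on $\Omega$.

\subsection{Function spaces}
For $\Gamma\subset\partial U$, the space $W^{1,2}(U;\Gamma)$ is the $W^{1,2}(U)$-closure of the smooth functions on $\bar U$ that vanish near $\Gamma$. We put
\[
W=W^{1,2}(\Omega;D)^n,\qquad W(B)=\{w\in W: w=0\text{ a.e.\ in }\Omega\setminus B\}.
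\]
Multiplication by a Lipschitz function preserves $W$. A smooth $\phi$ that vanishes on $D$ lies in $W$. Indeed, $\phi^i\chi(k\phi^i)\to\phi^i$ in $W^{1,2}(\Omega)$ as $k\to\infty$ if $\chi$ is smooth, vanishes near $0$, and equals $1$ outside $[-1,1]$.

For $Q\subset\bR^{n+1}$, let
\[
\tri{u}_Q^2=\iint_Q\abs{\nabla u}^2+\sup_t\int_{\{x:(x,t)\in Q\}}\abs{u(x,t)}^2\,dx .
\]
For $Q=\Omega\times(0,T)$, the space $\sV^{1,0}_2(Q)$ is the completion of $W^{1,2}(Q)$ in this norm.

\subsection{Weak solutions}
Let $B$ be a ball centered in $\Omega$, and let $u\in W$ and $f\in L^2(\Omega)^n$. We write ``$-Lu=f$ in $B$'' if $\cE(u,v)=\ip{f,v}$ for all $v\in W(B)$. This includes the boundary conditions when $B$ meets $\partial\Omega$.

Given $\psi\in L^2(\Omega)^n$ and $f\in L^2(\Omega\times(0,T))^n$, a weak solution on $(0,T)$ of
\begin{equation}\label{IBVP}
u_t-Lu=f,\quad u=0\text{ on }D,\quad\tau(u)=0\text{ on }N,\quad u(\cdot,0)=\psi
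\end{equation}
is a function $u\in\sV^{1,0}_2(\Omega\times(0,T))^n$ with $u(\cdot,t)\in W$ for a.e.\ $t$ and
\[
\int_0^T\bigl\{-\ip{u,\phi_t}+\cE(u,\phi)-\ip{f,\phi}\bigr\}\,dt=\ip{\psi,\phi(\cdot,0)}
\]
for every smooth $\phi$ that vanishes on $D\times[0,T]$ and at $t=T$.

\subsection{The heat kernel}\label{sec:def}
For a measurable $n\times n$ matrix function $K$ on $\Omega\times\Omega\times[0,\infty)$, write $\tilde K(x,y,t)=K(x,y,t)-T_y(x)$. Thus $\tilde K=K$ unless $D=\emptyset$. We call $K$ a heat kernel if it has the following properties.
\begin{enumerate}[a)]
\item For each $y\in\Omega$, both $K(\cdot,y,\cdot)$ and $\nabla K(\cdot,y,\cdot)$ are locally integrable in $\cQ$, and $\tri{\tilde K(\cdot,y,\cdot)}_{\cQ\setminus Q_+(\hat Y,r)}<\infty$ for all $r>0$.
\item For each $y\in\Omega$, the $l$th column $u$ of $K(\cdot,y,\cdot)$ lies in $W$ for a.e.\ $t$, and
\[
\int_0^\infty\bigl\{-\ip{u,\phi_t}+\cE(u,\phi)\bigr\}\,dt=\phi^l(y,0)
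\]
for every $\phi\in C_c^\infty(\bR^{n+1})^n$ that vanishes on $D\times[0,\infty)$.
\item For $f\in C_c^\infty(\bR^{n+1})^n$ and $T>0$, the function $\int_0^t\int_\Omega K(y,x,t-s)^Tf(y,s)\,dy\,ds$ is the unique weak solution of \eqref{IBVP} with $\psi=0$.
\end{enumerate}
Property c), applied to a countable dense family of $f$, determines $K$ almost everywhere.

\subsection{Basic assumptions and their consequences}
The hypotheses are those of \cite{TKB}.

\begin{enumerate}
\item[\textbf{H1.}] Either $D=\partial\Omega$, or there are $\epsilon\in(0,1]$ and $\delta>0$ such that any $x,y\in\Omega$ with $0<\abs{x-y}<\delta$ are joined in $\Omega$ by an arc $\gamma$ of length at most $\abs{x-y}/\epsilon$ with
\[
d_z\ge\epsilon\,\abs{x-z}\,\abs{y-z}/\abs{x-y}\qquad(z\in\gamma).
\]
If $\emptyset\ne D\ne\partial\Omega$, we also require that near some boundary point $\Omega$ is the region below a Lipschitz graph contained in $D$.

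\item[\textbf{H2.}] There are $\mu_0\in(0,1]$ and $A_0>0$ such that every $W^{1,2}$ weak solution of $Lu=0$ in a ball $B=B(y,r)\subset\Omega$ satisfies
\[
\abs{u(x)-u(x')}\le A_0\Bigl(\frac{\abs{x-x'}}r\Bigr)^{\mu_0}\Bigl(\frac1{\abs B}\int_B\abs u^2\Bigr)^{1/2},\qquad x,x'\in B(y,r/2).
\]

\item[\textbf{H3.}] There are $\mu_0\in(0,1]$ and $A_0>0$ with the following property. Let $y\in\Omega$, $r\le\diam\Omega$, $B=B(y,r)$, and $U=\Omega\cap B$. If $u\in W^{1,2}(U;D\cap B)^n$ and $\int_U\sB(u,v)=0$ for all $v\in W^{1,2}(U;\partial U\setminus(N\cap B))^n$, then
\[
\int_{\Omega(y,s)}\abs{\nabla u}^2\le A_0\Bigl(\frac sr\Bigr)^{n-2+2\mu_0}\int_{\Omega(y,r)}\abs{\nabla u}^2,\qquad 0<s\le r.
\]
\end{enumerate}
The test functions in H2 and H3, extended by zero, belong to $W(B)$. Hence these hypotheses apply to any $u\in W$ with $Lu=0$ in $B$.

We always assume H1. Elements of $W$ then extend boundedly to $W^{1,2}(\bR^n)^n$. If $D=\partial\Omega$, we extend by zero. Otherwise we use Jones' theorem \cite{Jones}, which gives bounded extension operators $W^{1,p}(\Omega)\to W^{1,p}(\bR^n)$ for $1\le p\le\infty$. So $W$ embeds compactly in $L^2$, and
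\begin{equation}\label{GN}
\int_\Omega\abs u^{2+4/n}\le C\norm u_{W^{1,2}}^2\norm u^{4/n},\qquad u\in W.
\end{equation}
For $n\ge3$ this follows from the inequalities of H\"older and Sobolev. For $n=2$, apply the embedding $W^{1,1}\subset L^2$ to $\abs u^2$.

Korn's inequality $\norm{\nabla u}\le C(\norm{\varepsilon(u)}+\norm u)$ is elementary on $W_0^{1,2}(\Omega)^n$, and it holds on $W^{1,2}(\Omega)^n$ for bounded $(\epsilon,\delta)$-domains \cite{DM}. Thus
\begin{equation}\label{Korn}
\norm u_{W^{1,2}}^2\le C\bigl(\cE(u,u)+\norm u^2\bigr),\qquad u\in W,
\end{equation}
and the usual compactness argument gives
\begin{equation}\label{gap}
\norm u_{W^{1,2}}^2\le C\norm{\varepsilon(u)}^2\le C\cE(u,u)\qquad\text{if }u\in W,\ u\perp W\cap\cR .
\end{equation}
Here $W\cap\cR=\cR$ if $D=\emptyset$, and $W\cap\cR=\{0\}$ otherwise. For $D=\partial\Omega$ this is seen by extending by zero. In the mixed case, a nonzero rigid displacement cannot have zero trace on the graph in H1, because its zero set is empty or affine of codimension at least two.

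We need two local consequences. For Lipschitz $\eta$, symmetry gives
\[
\sB(\eta u,\eta u)=\sB(u,\eta^2u)+a^{\alpha\beta}_{ij}u^iu^j\partial_\alpha\eta\,\partial_\beta\eta .
\]
So \eqref{Korn}, applied to $\eta u$, yields the Caccioppoli inequality
\begin{equation}\label{Cacc}
\norm{\eta\nabla u}^2\le C\bigl(\abs{\cE(u,\eta^2u)}+\norm{\eta u}^2+\norm{\,\abs{\nabla\eta}\,u}^2\bigr),\qquad u\in W.
\end{equation}
Next let $w\in W(B)$, where $B=B(y,r)$. H\"older's inequality and \eqref{GN} give $\norm w\le Cr\norm w_{W^{1,2}}$. By \eqref{Korn}, there is $R_0>0$ such that for $r\le R_0$ the form $\cE$ is coercive on $W(B)$ and $\norm w^2\le Cr^2\cE(w,w)$. For such $r$ and any $f\in L^2(\Omega)^n$, the Lax--Milgram lemma provides
\begin{equation}\label{local}
w\in W(B)\quad\text{with}\quad -Lw=f\ \text{ in }B,\qquad\norm w_{y,r}\le Cr^2\norm f_{y,r}.
\end{equation}
We take $R_0<\frac12\diam\Omega$, and also $R_0<\delta$ if $D\ne\partial\Omega$.

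By \eqref{Korn}, the form $\cE$ with domain $W$ is closed. Let $\cA\ge0$ be the associated self-adjoint operator in $L^2(\Omega)^n$, and let $P_t=e^{-t\cA}$. Note that $\ker\cA=W\cap\cR$, and that $-Lu=\cA u$ in every ball when $u\in\dom\cA$.

\begin{lemma}\label{lem:duhamel}
Problem \eqref{IBVP} has exactly one weak solution, namely
\[
u(\cdot,t)=P_t\psi+\int_0^tP_{t-s}f(\cdot,s)\,ds.
\]
\end{lemma}
\begin{proof}
This is shown in Section~\ref{app:duhamel}.
\end{proof}

From now on we assume one of H2 and H3, and set
\[
\rho(y)=R_0\wedge d_y\ \text{ under H2},\qquad\rho(y)=R_0\ \text{ under H3}.
\]
In both cases $\rho(y)\ge cd_y$. A ball $B(y,r)$ is \emph{admissible} if $y\in\Omega$ and $0<r\le\rho(y)$. A ball that is centered in $\Omega$ and contained in an admissible ball is again admissible. We use H2 and H3 only through the next lemma.

\begin{lemma}\label{lem:harm}
There is $\sigma\in(0,\frac12]$, depending only on $\Omega$ and $D$, such that if $B(y,r)$ is admissible, $h\in W$, and $Lh=0$ in $B(y,r)$, then
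\[
\sup_{\Omega(y,s)}\abs h+(r/s)^{\mu_0}\osc_{\Omega(y,s)}h\le C\norm h_{y,r},\qquad0<s\le\sigma r.
\]
\end{lemma}
\begin{proof}
Under H2, take $\sigma=\frac12$. The oscillation bound is the hypothesis, and the supremum is at most the oscillation plus the mean of $\abs h$ over $B(y,r/2)$. The case of H3 is treated in Section~\ref{app:harm}.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{theorem}\label{thm1}
Under H1 and H2 there is a unique heat kernel $K$. It is continuous for $t>0$, and $K(x,y,t)=K(y,x,t)^T$. For $\psi\in L^2(\Omega)^n$, $f\in C_c^\infty(\bR^{n+1})^n$, and any $T>0$, the unique weak solution of \eqref{IBVP} is
\begin{equation}\label{rep}
u(x,t)=\int_\Omega K(x,y,t)\psi(y)\,dy+\int_0^t\!\!\int_\Omega K(x,y,t-s)f(y,s)\,dy\,ds .
\end{equation}
If $\psi$ is also continuous at $x_0\in\Omega$, then
\begin{equation}\label{init}
\int_\Omega K(x,y,t)\psi(y)\,dy\to\psi(x_0)\qquad\text{as }(x,t)\to(x_0,0),\ t>0.
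\end{equation}
For every $y\in\Omega$, the kernel obeys the following bounds.
\begin{enumerate}[1)]
\item $\norm{K(\cdot,y,\cdot)}_{L^p(Q_+(\hat Y,r))}\le C_pr^{-n+(n+2)/p}$ for $0<r\le d_y$, $1\le p<\frac{n+2}n$.
\item $\abs{\{X\in\cQ:\abs{\tilde K(x,y,t)}>\lambda\}}\le C\lambda^{-(n+2)/n}$ for $\lambda>d_y^{-n}$.
\item $\norm{\nabla K(\cdot,y,\cdot)}_{L^p(Q_+(\hat Y,r))}\le C_pr^{-n-1+(n+2)/p}$ for $0<r\le d_y$, $1\le p<\frac{n+2}{n+1}$.
\item $\abs{\{X\in\cQ:\abs{\nabla\tilde K(x,y,t)}>\lambda\}}\le C\lambda^{-(n+2)/(n+1)}$ for $\lambda>d_y^{-n-1}$.
\item $\abs{K(x,y,t)}\le C\abs{X-\hat Y}_\sP^{-n}$ for $X\in\cQ$ with $0<\abs{X-\hat Y}_\sP<d_y/2$.
\item If $X,X'\in\cQ$ and $2\abs{X'-X}_\sP<\abs{X-\hat Y}_\sP<d_y/2$, then
\[
\abs{K(x',y,t')-K(x,y,t)}\le C\abs{X'-X}_\sP^{\mu_0}\,\abs{X-\hat Y}_\sP^{-n-\mu_0}.
\]
\end{enumerate}
When $D\neq\emptyset$, we have $\tilde K=K$. When $D=\emptyset$, estimates 2) and 4) also hold for $K$ if in addition $\lambda\ge2\sup_\Omega\abs{T_y}$ and $\lambda\ge2\sup_\Omega\abs{\nabla T_y}$, respectively. They hold for $K$ without this restriction if $\cQ$ is replaced by $\Omega\times(0,T)$ and $C$ by $C(1+T)$.
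\end{theorem}

\begin{theorem}\label{thm2}
Under H1 and H3, all conclusions of Theorem~\ref{thm1} hold. Let $d=\diam\Omega$ and $\vartheta=1/(128\kappa_2)$. Then for all $x,y\in\Omega$ and $t>0$,
\begin{equation}\label{gauss}
\abs{K(x,y,t)}\le\frac C{(\sqrt t\wedge d)^n}\exp\Bigl\{-\frac{\vartheta\abs{x-y}^2}t\Bigr\}.
\end{equation}
If moreover $X'\in\cQ$ and $\abs{X'-X}_\sP<\frac12(\abs{X-\hat Y}_\sP\wedge d)$, then
\begin{multline}\label{gaussholder}
\abs{K(x',y,t')-K(x,y,t)}\\
\le\Bigl(\frac{\abs{X'-X}_\sP}{\abs{X-\hat Y}_\sP\wedge d}\Bigr)^{\mu_0}\frac C{(\sqrt t\wedge d)^n}\exp\Bigl\{-\frac{\vartheta\abs{x-y}^2}{t\vee t'}\Bigr\}.
\end{multline}
\end{theorem}

\begin{remark}\label{rem:compare}
In \cite{TKB}, estimates 6) and \eqref{gaussholder} have some exponent $\mu_1<\mu_0$, which is weaker. The two corrections are as follows.
\begin{enumerate}[i)]
\item In \cite{TKB}, estimates 2), 4) and the finiteness in a) are written for $K$ on the infinite cylinder even when $D=\emptyset$. In that case one must in general subtract $T_y$, or impose a restriction such as those in Theorem~\ref{thm1}.
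\item In \cite{TKB}, estimate \eqref{gaussholder} has $4t$ in place of $t\vee t'$. That form follows from ours whenever $t'\le4t$, but it cannot hold for all the stated $t'$.
\end{enumerate}
We have also corrected evident misprints in the definitions: test functions vanish on $D$ and at the final time, and H1 has Jones' original form.
\end{remark}

\section{Some examples}\label{sec:ex}
These examples show that both corrections are needed. They are not used in the proofs.

\begin{enumerate}[1.]
\item Let the coefficients be constant, so that H2 holds. Let $\Omega=B(0,1)$ and $D=\emptyset$. Then
\[
T_y(x)=\abs\Omega^{-1}\Bigl\{I+\frac{n+2}2\bigl((x\cdot y)I-yx^T\bigr)\Bigr\}.
\]
By \eqref{late} below, $\tilde K$ and $\nabla\tilde K$ are square integrable over $\Omega\times(1,\infty)$. Hence $\nabla K$ is not, if $y\ne0$. For the same reason, for $m=0,1$ the set $\{\abs{\nabla^mK}>\lambda\}$ has infinite measure whenever $\lambda<\sup_\Omega\abs{\nabla^mT_y}$.

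Take $\abs y=1/n$. Then $d_y^{-n-m}\le8$, while $\sup_\Omega\abs{\nabla^mT_y}\ge1/(2\abs\Omega)$, which tends to infinity with $n$. So for large $n$, both 2) and 4) fail with $K$ in place of $\tilde K$.

\item Suppose that \eqref{gaussholder} held with $4t$ in place of $t\vee t'$. Take $x'=x\ne y$, fix $0<t'<\abs{x-y}^2/4$, and let $t\to0$. By \eqref{gauss} we get $K(x,y,t')=0$. The kernel is real analytic in time by \eqref{gram} below, so it would vanish for all $x\ne y$ and all times. This contradicts \eqref{init}.
\end{enumerate}

\section{Proofs of main theorems}\label{sec:pf}

\subsection{Proof of Theorem~\ref{thm1}}\label{sec:pf1}
This subsection is valid under either H2 or H3. We begin with the elliptic inequality. For continuous $u$, put
\[
\cH_{y,r}(u)=\abs{u(y)}+\sup_{x\in\Omega(y,r),\,x\ne y}\Bigl(\frac r{\abs{x-y}}\Bigr)^{\mu_0}\abs{u(x)-u(y)}.
\]

\begin{lemma}\label{lem:key}
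Every $u\in\dom\cA^{n+1}$ has a representative that is continuous in $\Omega$. If $B(y,2r)$ is admissible, then
\[
\cH_{y,r}(u)\le CS,\qquad\text{where }S=\sum_{j=0}^{n+1}r^{2j}\norm{\cA^ju}_{y,2r}.
\]
\end{lemma}

\begin{proof}
First let $u\in W$ be any solution of $-Lu=f$ in any admissible ball $B(y,r)$. Put $r_i=\sigma^ir$, and let $w_i$ be given by \eqref{local} on $B(y,r_i)$. Set $h_0=u-w_0$ and $h_{i+1}=w_i-w_{i+1}$. Then for every $k\ge0$,
\begin{equation}\label{tele}
u=h_0+\dots+h_k+w_k,\qquad Lh_i=0\ \text{ in }B(y,r_i),
\end{equation}
and \eqref{local} gives
\begin{equation}\label{pieces}
\norm{h_0}_{y,r}\le\norm u_{y,r}+Cr^2\norm f_{y,r},\qquad
\norm{w_i}_{y,r_i}+\norm{h_{i+1}}_{y,r_{i+1}}\le Cr_i^2\norm f_{y,r_i}.
\end{equation}

\emph{Boundedness.} We have $\norm{h_i}_{y,s}\le C\norm{h_i}_{y,r_i}$ for all $s\le r_i$. This follows from Lemma~\ref{lem:harm} if $s\le\sigma r_i$, and is trivial otherwise. Hence, for $r_{k+1}<s\le r_k$,
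\[
\norm u_{y,s}\le C\norm u_{y,r}+C\sum_{i=0}^kr_i^2\norm f_{y,r_i}.
\]
For $j\ge0$, let $M_j(u)=\sup_{0<s\le r}(s/r)^j\norm u_{y,s}$. Since $(s/r)^jr_i^2\le\sigma^ir^2(r_i/r)^{j+1}$ when $s\le r_i$, summing the geometric series gives
\begin{equation}\label{step}
M_j(u)\le C\norm u_{y,r}+Cr^2M_{j+1}(f).
\end{equation}
Clearly $M_n(v)=\norm v_{y,r}$ for every $v\in L^2$, and $\abs{v(y)}\le CM_0(v)$ if $y$ is a Lebesgue point of $v$. For $u\in\dom\cA^n$, apply \eqref{step} to $\cA^ju$ for $j=0,\dots,n-1$. This proves \eqref{intro} for every admissible ball centered at a Lebesgue point of $u$.

\emph{Oscillation.} Now let $u,y,r$ be as in the statement, and let $f=\cA u$. Applying \eqref{intro} to $u$ and $f$ on the balls $B(x,r)$ with $x\in\Omega(y,r)$ gives
\[
\abs u+r^2\abs f\le CS\quad\text{a.e.\ in }\Omega(y,r).
\]
By \eqref{pieces}, therefore, $\norm{h_i}_{y,r_i}+\norm{w_i}_{y,r_i}\le C\sigma^{2i}S$. Next apply \eqref{step} with $j=0$ to $w_k$ on the balls $B(x,r_k/2)$ with $x\in\Omega(y,r_k/2)$. This shows that $\abs{w_k}\le C\sigma^{2k}S$ a.e.\ in $\Omega(y,r_k/2)$. From \eqref{tele} and Lemma~\ref{lem:harm} we obtain
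\[
\osc_{\Omega(y,r_{k+1})}u\le CS\sum_{i=0}^k\sigma^{(k-i)\mu_0}\sigma^{2i}\le CS\sigma^{k\mu_0}.
\]
Thus $\osc_{\Omega(y,s)}u\le C(s/r)^{\mu_0}S$ for all $s\le r$. Since $y$ is arbitrary, both assertions follow.
\end{proof}

The second ingredient is Davies' weighted estimate \cite{Davies}, in its standard form for analytic semigroups.

\begin{lemma}\label{lem:davies}
Let $\varphi$ be real and Lipschitz on $\bR^n$, with $\abs{\nabla\varphi}\le\beta$. For $\psi\in L^2(\Omega)^n$, $t>0$, and $j\ge0$,
\[
\norm{e^\varphi(t\cA)^jP_t\psi}\le2^jj!\,e^{3\kappa_2\beta^2t}\norm{e^\varphi\psi}.
\]
\end{lemma}

\begin{proof}
Complexify $L^2$ and extend $\sB$ sesquilinearly. Let $\abs\zeta=1$ and $\operatorname{Re}\zeta\ge\frac12$. Put $u=e^{-s\zeta\cA}\psi$, $J(s)=\norm{e^\varphi u}^2$, and $E=\int_\Omega e^{2\varphi}\sB(u,u)$. The Cauchy--Schwarz inequality for the nonnegative form in \eqref{coef} gives
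\[
J'=-2\operatorname{Re}\bigl(\zeta\,\cE(u,e^{2\varphi}u)\bigr)\le-E+4\beta\sqrt{\kappa_2EJ}\le4\kappa_2\beta^2J .
\]
Hence $\norm{e^\varphi e^{-z\cA}\psi}\le e^{2\kappa_2\beta^2\abs z}\norm{e^\varphi\psi}$ for $\abs{\arg z}\le\pi/3$. Now apply Cauchy's estimate for the $j$th derivative on the circle $\abs{z-t}=t/2$.
\end{proof}

\paragraph{Construction of the kernel.}
Let $r_y(t)=\frac12(\sqrt t\wedge\rho(y))$ and $\beta\ge0$. Apply Lemma~\ref{lem:key} to $P_t\psi$ with $r=r_y(t)$, and then Lemma~\ref{lem:davies} with $\varphi=-\beta\abs{\cdot-y}$. On $B(y,2r)$ we have $e^{-\varphi}\le e^{\beta\sqrt t}\le Ce^{\kappa_2\beta^2t}$. Therefore
\begin{equation}\label{star}
\cH_{y,r_y(t)}(P_t\psi)\le Cr_y(t)^{-n/2}e^{4\kappa_2\beta^2t}\norm{e^{-\beta\abs{\cdot-y}}\psi}.
\end{equation}
Take $\beta=0$. By the Riesz representation theorem there is $k_{y,t}\in L^2(\Omega)^{n\times n}$ with
\begin{equation}\label{riesz}
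(P_t\psi)(y)=\int_\Omega k_{y,t}^T\,\psi,\qquad\psi\in L^2(\Omega)^n,
\end{equation}
and by \eqref{star} the map $y\mapsto k_{y,t}$ is continuous into $L^2$. Since $P_s$ is self-adjoint, $k_{y,t+s}=P_sk_{y,t}$. So the columns of $k_{y,t}$ lie in the domain of every power of $\cA$, and they are continuous in $\Omega$. Define
\[
K(x,y,t)=k_{y,t}(x)\ \text{ for }t>0,\qquad K(x,y,0)=0.
\]
By \eqref{riesz},
\begin{equation}\label{gram}
K(x,y,t)=\int_\Omega k_{x,s}^T\,P_{t-2s}k_{y,s},\qquad0<2s\le t.
\end{equation}
Hence, for $t>0$, the kernel is jointly continuous and real analytic in $t$, with $\partial_tK(\cdot,y,t)=-\cA k_{y,t}$. Taking $s=t/2$ gives $K(x,y,t)=K(y,x,t)^T$. Thus \eqref{riesz} says that $K$ is the integral kernel of $P_t$.

We also have
\begin{equation}\label{weight}
\norm{e^{\beta\abs{\cdot-y}}(t\cA)^jk_{y,t}}\le Cr_y(t)^{-n/2}e^{4\kappa_2\beta^2t},\qquad j=0,1.
\end{equation}
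For $j=0$ this follows from \eqref{star} and \eqref{riesz} by duality. For $j=1$, apply Lemma~\ref{lem:davies} to $k_{y,t}=P_{t/2}k_{y,t/2}$.

\paragraph{Estimates 1)--4) and property a).}
Let $m\in\{0,1\}$ and $0<t\le d_y^2$, so that $r_y(t)\ge c\sqrt t$ and $t\le C$. Use \eqref{weight} with $\beta=t^{-1/2}$. For the gradient, apply \eqref{Cacc} to each column $u$ of $k_{y,t}$, with $\eta=e^{\abs{\cdot-y}/\sqrt t}$ and $\cE(u,\eta^2u)=\ip{\eta\cA u,\eta u}$. We get
\begin{equation}\label{early}
\norm{e^{\abs{\cdot-y}/\sqrt t}\,\nabla^mk_{y,t}}\le Ct^{-m/2-n/4}.
\end{equation}
H\"older's inequality then gives
\begin{equation}\label{Lp}
\int_\Omega\abs{\nabla^mk_{y,t}}^p\le Ct^{(n-(n+m)p)/2},\qquad1\le p\le2 .
\end{equation}
Let $0<r\le d_y$. Integration in $t$ yields
\begin{equation}\label{Lpt}
\int_0^{r^2}\!\!\int_\Omega\abs{\nabla^mK}^p\le C_pr^{n+2-(n+m)p},\qquad1\le p<\frac{n+2}{n+m},
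\end{equation}
which proves 1) and 3).

For later times, consider $\tilde k_t=k_{y,t}-T_y$. If $\omega\in\ker\cA$, then $\int_\Omega k_{y,t}^T\omega=\omega(y)$ by \eqref{riesz}. So $T_y$ is the orthogonal projection of $k_{y,t}$ onto $\ker\cA$. Hence $\partial_t\tilde k_t=-\cA\tilde k_t$, and \eqref{gap} gives $\frac d{dt}\norm{\tilde k_t}^2\le-c\norm{\tilde k_t}_{W^{1,2}}^2$. It follows that
\begin{equation}\label{late}
\sup_{t\ge r^2}\norm{\tilde k_t}^2+\int_{r^2}^\infty\norm{\tilde k_t}_{W^{1,2}}^2\,dt\le C\norm{k_{y,r^2}}^2\le Cr^{-n}.
\end{equation}
By \eqref{Lpt} and \eqref{late}, both $K(\cdot,y,\cdot)$ and $\nabla K(\cdot,y,\cdot)$ are integrable on $\Omega\times(0,T)$ for every $T$. For $t\le r^2$, \eqref{early} gives
\[
\int_{\Omega\setminus B(y,r)}\abs{\nabla^mk_{y,t}}^2\le Ct^{-m-n/2}e^{-2r/\sqrt t}\le Cr^{-n-2m}.
\]
Since $\abs{\nabla^mT_y}\le C$, this and \eqref{late} show that $\tri{\tilde K(\cdot,y,\cdot)}_{\cQ\setminus Q_+(\hat Y,r)}\le Cr^{-n/2}$. This proves a).

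Given $\lambda>d_y^{-n-m}$, define $r<d_y$ by $\lambda=r^{-n-m}$. Let $q=2+4/n$ if $m=0$, and $q=2$ if $m=1$. By Chebyshev's inequality,
\[
\abs{\{\abs{\nabla^m\tilde K}>\lambda/2\}}\le\frac C\lambda\int_0^{r^2}\!\!\int_\Omega\abs{\nabla^m\tilde K}+\frac C{\lambda^q}\int_{r^2}^\infty\!\!\int_\Omega\abs{\nabla^m\tilde K}^q .
\]
The first integral is at most $Cr^{2-m}$, by \eqref{Lpt} and $\abs{\nabla^mT_y}\le C$. The second is at most $Cr^{-n}$ if $m=1$, by \eqref{late}, and at most $Cr^{-n-2}$ if $m=0$, by \eqref{late} and \eqref{GN}. So both terms are bounded by $Cr^{n+2}=C\lambda^{-(n+2)/(n+m)}$. This proves 2) and 4).

If $\lambda\ge2\sup_\Omega\abs{\nabla^mT_y}$, the set just estimated contains $\{\abs{\nabla^mK}>\lambda\}$. Otherwise $\lambda\le C$, and then $\abs{\Omega\times(0,T)}\le CT\lambda^{-(n+2)/(n+m)}$. This gives the last assertions of the theorem.

\paragraph{Initial values and properties b) and c).}
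To prove \eqref{init}, write $\psi=\psi_0+g$, where $\psi_0\in C_c^\infty(\Omega)^n$ and $g(x_0)=0$. Let $x$ be near $x_0$ and let $t$ be small. The components of $\partial_tP_t\psi_0(x)$ are $-\cE(u,\psi_0)$, where $u$ runs over the columns of $k_{x,t}$. So \eqref{Lp} with $m=p=1$ gives
\[
\abs{\partial_tP_t\psi_0(x)}\le Ct^{-1/2}\sup\abs{\nabla\psi_0}.
\]
Thus $P_t\psi_0$ converges uniformly near $x_0$ as $t\to0$. The limit is $\psi_0$, because $P_t\psi_0\to\psi_0$ in $L^2$. Next, if $a>0$ is small and $\abs{x-x_0}<a$, then \eqref{star} with $\beta=t^{-1/2}$ gives
\[
\abs{P_tg(x)}^2\le C\sup_{B(x_0,2a)}\abs g^2+Ct^{-n/2}e^{-2a/\sqrt t}\norm g^2 .
\]
Letting $(x,t)\to(x_0,0)$ and then $a\to0$ proves \eqref{init}.

Let $u$ and $\phi$ be as in b). For $t>0$ we have $u(\cdot,t)\in\dom\cA\subset W$ and $\frac d{dt}\ip{u,\phi}=\ip{u,\phi_t}-\cE(u,\phi)$. Hence, for small $s>0$,
\[
\int_s^\infty\bigl\{-\ip{u,\phi_t}+\cE(u,\phi)\bigr\}\,dt=\ip{u(\cdot,s),\phi(\cdot,s)}=\bigl(P_s\phi(\cdot,0)\bigr)^l(y)+O(s),
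\]
where we used $\int_\Omega\abs{k_{y,s}}\le C$ from \eqref{Lp}. Let $s\to0$. The integrability of $K$ and $\nabla K$, together with \eqref{init}, gives b).

Since $K$ is the kernel of $P_t$, formula \eqref{rep} follows from Lemma~\ref{lem:duhamel} and Fubini's theorem. By symmetry it gives c), and hence uniqueness.

\paragraph{Pointwise estimates.}
For $j=0,1$ we have $t^j\partial_t^jK(\cdot,y,t)=P_{t/2}(-t\cA)^jk_{y,t/2}$. Apply \eqref{star} at the point $x$ and time $t/2$. Then use $e^{-\beta\abs{z-x}}\le e^{-\beta\abs{x-y}}e^{\beta\abs{z-y}}$ and \eqref{weight} at time $t/2$. The exponential factors combine to $\exp(4\kappa_2\beta^2t-\beta\abs{x-y})$. The choice $\beta=\abs{x-y}/(8\kappa_2t)$ gives, for all $x,y\in\Omega$ and $t>0$,
\begin{equation}\label{master}
\cH_{x,r_x(t/2)}\bigl(t^j\partial_t^jK(\cdot,y,t)\bigr)\le\frac C{(r_x(t)r_y(t))^{n/2}}\exp\Bigl\{-\frac{\abs{x-y}^2}{16\kappa_2t}\Bigr\}.
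\end{equation}
It remains to express this in terms of the parabolic distance. We read $e^{-a/0}$ as $0$ for $a>0$.

\begin{lemma}\label{lem:point}
Let $X,X'\in\cQ$, $\ell=\abs{X-\hat Y}_\sP>0$, $R=\ell\wedge\diam\Omega$, and $b=\abs{X'-X}_\sP<R/2$. Under H2, assume also that $\ell<d_y/2$. Then, with $\vartheta=1/(128\kappa_2)$,
\begin{gather*}
\abs{K(x,y,t)}\le CR^{-n}e^{-\vartheta\ell^2/t},\\
\abs{K(x',y,t')-K(x,y,t)}\le C(b/R)^{\mu_0}R^{-n}e^{-\vartheta\ell^2/(t\vee t')}.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $b>0$ and $t\vee t'>0$. Let $z\in\{x,x'\}$, let $s>0$ lie in $[t\wedge t',t\vee t']$, and put $\varrho=\sqrt s\wedge R$. Under H2 we have $d_z\ge d_y-3\ell/2\ge\ell/2$. So under either hypothesis, $r_z(s/2)\ge c\varrho$ and $r_y(s/2)\ge c\varrho$. Also $\abs{(z,s)-\hat Y}_\sP\ge\ell/2$, whence $\abs{z-y}^2\ge\ell^2/4-s$. Therefore \eqref{master} gives
\begin{multline*}
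\abs{K(z,y,s)}+\varrho^2\abs{\partial_sK(z,y,s)}+(\varrho/b)^{\mu_0}\abs{K(x',y,s)-K(x,y,s)}\\
\le C\varrho^{-n}e^{-2\vartheta\ell^2/s}.
\end{multline*}
For the third term, \eqref{master} applies directly if $\abs{x'-x}<r_x(s/2)$. Otherwise $b\ge c\varrho$, and we use the bound on the first term at $x$ and at $x'$.

Since $1\le R/\varrho\le1+\ell/\sqrt s$, we have $(R/\varrho)^{n+2}\le Ce^{\vartheta\ell^2/s}$. So the last display remains true with $R$ in place of $\varrho$ and $\vartheta$ in place of $2\vartheta$. This proves the first claim. If $t\wedge t'=0$, it also shows that $K(z,y,s)\to0=K(z,y,0)$ as $s\to0$. For the second claim, use the third term at $s=t\vee t'$, and integrate the second term between $t$ and $t'$. The integral contributes the factor $\abs{t-t'}/R^2\le(b/R)^2\le(b/R)^{\mu_0}$.
\end{proof}

When $\ell<d_y/2$ we have $R=\ell$, so Lemma~\ref{lem:point} contains 5) and 6). This completes the proof of Theorem~\ref{thm1}.\qed

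\subsection{Proof of Theorem~\ref{thm2}}
All of Section~\ref{sec:pf1} applies under H3, and Lemma~\ref{lem:point} then has no restriction on $\ell$. Since $\ell\ge\abs{x-y}$ and $R\ge\sqrt t\wedge\diam\Omega$, its two inequalities imply \eqref{gauss} and \eqref{gaussholder}.\qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:duhamel}}\label{app:duhamel}
Since $W$ embeds compactly in $L^2$, there is an orthonormal basis $\{v_k\}$ with $\cA v_k=\lambda_kv_k$. Let $\psi_k=\ip{\psi,v_k}$ and $f_k(t)=\ip{f(\cdot,t),v_k}$. By density, a weak solution $u$ may be tested with $\eta(t)v_k(x)$, where $\eta$ is smooth and $\eta(T)=0$. This shows that $c_k(t)=\ip{u(\cdot,t),v_k}$ solves
\[
c_k'+\lambda_kc_k=f_k,\qquad c_k(0)=\psi_k .
\]
Uniqueness and the stated formula follow.

Conversely, define $c_k$ by these equations. Multiplying by $c_k$ and integrating gives
\[
\sup_{[0,T]}c_k^2+(1+\lambda_k)\int_0^Tc_k^2\le C_T\Bigl(\psi_k^2+\int_0^Tf_k^2\Bigr).
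\]
The right side is summable in $k$. By \eqref{Korn}, the series $\sum c_kv_k$ converges in $\sV^{1,0}_2$ and in $L^2(0,T;W)$. Its partial sums are weak solutions for the truncated data, so its sum is a weak solution of \eqref{IBVP}.\qed

\subsection{Proof of Lemma~\ref{lem:harm} under H3}\label{app:harm}
We use Morrey's theorem in the following form \cite[Theorem~7.19]{GT}. Let $v\in W^{1,1}(U)$ and $0<\mu\le1$, and suppose that $\int_{B(z,s)}\abs{\nabla v}\le Ms^{n-1+\mu}$ for all balls $B(z,s)\subset U$. Then $v$ is continuous in $U$, and $\osc_{B(z,s)}v\le C(n,\mu)Ms^\mu$ on those balls.

Put $M=r^{-\mu_0}\norm h_{y,r}$. By \eqref{Cacc} with a cutoff function supported in $B(y,r)$,
\[
\int_{\Omega(y,3r/4)}\abs{\nabla h}^2\le CM^2r^{n-2+2\mu_0}.
\]
Applying H3 on $B(z,r/4)$ gives
\[
\int_{\Omega\cap B(z,s)}\abs{\nabla h}^2\le CM^2s^{n-2+2\mu_0},\qquad z\in\Omega(y,r/2),\ s\le r/4.
\]
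The same bound holds for every ball $B(z,s)\subset B(y,r/8)$, since such a ball either misses $\Omega$ or lies in some $B(z',2s)$ with $z'\in\Omega(y,r/8)$.

If $D=\partial\Omega$, extend $h$ by zero and let $U=B(y,r/8)$. Otherwise let $U=\Omega(y,r/8)$. By the Cauchy--Schwarz inequality and Morrey's theorem, $h$ is continuous in $U$ and
\begin{equation}\label{morrey}
\osc_{B(z,s)}h\le CMs^{\mu_0}\qquad\text{whenever }B(z,s)\subset U.
\end{equation}
If $D=\partial\Omega$, this is the required oscillation bound with $\sigma=\frac18$, and averaging over $U$ bounds the supremum.

Otherwise take $\sigma=\epsilon/16$. We pass from balls to $\Omega(y,s)$ along the arcs of H1, in the manner of Gehring and Martio \cite{GM}. Let $s\le\sigma r$ and $x\in\Omega(y,s)\setminus\{y\}$, and let $\gamma$ be the arc joining $x$ to $y$. For $z\in\gamma$, put $m(z)=\abs{z-x}\wedge\abs{z-y}$. Then
\[
m(z)\le\abs{z-y}\le s/\epsilon\le r/16,\qquad d_z\ge\epsilon\,m(z)/2 .
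\]
Let $s_k=2^{-k}s/\epsilon$ for $k\ge0$. The set $\{z\in\gamma:s_k/2<m(z)\le s_k\}$ lies in two closed balls of radius $s_k$. It is therefore covered by at most $C(n,\epsilon)$ balls of radius $\epsilon s_k/4$ centered at its own points, and these balls lie in $U$. Each component $h^i$ maps $\gamma$ onto an interval. Apart from at most two points, this interval is covered by the images of all these balls. Comparing lengths and using \eqref{morrey}, we find
\[
\abs{h^i(x)-h^i(y)}\le CM\sum_{k\ge0}s_k^{\mu_0}\le CMs^{\mu_0}.
\]
This is the oscillation bound.

Finally, $\Omega$ is connected and $\sigma r<\frac12\diam\Omega$, so some $x\in\Omega$ has $\abs{x-y}=\sigma r$. The arc from $y$ to this $x$ contains a point $z$ with $\abs{z-y}=\sigma r/2$, and there $d_z\ge\epsilon\sigma r/4$. Hence $\abs{\Omega(y,\sigma r)}\ge cr^n$, and the mean of $\abs h$ over $\Omega(y,\sigma r)$ is at most $C\norm h_{y,r}$. Adding the oscillation bounds the supremum.\qed

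\end{document}
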